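\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs,a4wide}
\usepackage[colorlinks=true]{hyperref}

\renewcommand{\thesubsection}{\thesection(\roman{subsection})}
\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Fact}[equation]{Fact}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\KK}{\mathbb K}
\newcommand{\proj}{\mathbb P}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fp}{\mathfrak p}
\newcommand{\scH}{\mathscr H}
\newcommand{\sD}{\mathsf D}
\newcommand{\sS}{\mathsf S}
\newcommand{\sY}{\mathsf Y}
\newcommand{\cG}{\mathcal G}
\newcommand{\ve}{\varepsilon}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\grpO}{\operatorname{O}}
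\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Sp}{\operatorname{Sp}}

\title[Twisted Yangians without stable envelopes]
{Twisted Yangians and cohomology of $\sigma$-quiver varieties without stable envelopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nakajima showed that the Olshanski twisted Yangian acts on the equivariant cohomology of moduli spaces of orthogonal instantons on ALE spaces of type A, and that the Molev--Ragoucy reflection algebra acts on that of cotangent bundles of isotropic flag varieties. We give a single elementary proof of both theorems. The cohomology is described by congruences, and is compared with a tensor product of vector representations by diagonalizing one triangular matrix. Stable envelopes are not used in the proof, and are recovered from it.
\end{abstract}
\maketitle

\section{Introduction}

Yangians act on the equivariant cohomology of quiver varieties. Varagnolo \cite{Va} proved this by checking relations among correspondences, and Maulik and Okounkov \cite{MO} gave a second construction by stable envelopes. Li \cite{Li} extended the second construction to fixed point sets of involutions on quiver varieties, called \emph{$\sigma$-quiver varieties}, and obtained representations of coideal subalgebras.

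In 2025, Nakajima \cite{N25} identified these subalgebras for two families. His main results, Theorems~6.21 and~7.4 of that paper, are the following. The equivariant cohomology of the moduli space of $\SO(2n)$-instantons on an ALE space of type $\mathrm A_{\ell-1}$ is a representation of the Olshanski twisted Yangian $\mathrm Y(\mathfrak o_\ell)$. The equivariant cohomology of the cotangent bundle of the variety of $\ell$-step isotropic flags, of type B, C or D, is a representation of the Molev--Ragoucy algebra $\mathcal B(\ell,\lfloor\ell/2\rfloor)$. The proof rests on the existence of stable envelopes, their factorization along walls for compatible polarizations, and Li's construction. A further argument with convolution products shows that the operators are defined on non-localized cohomology.

The purpose of this paper is to prove both theorems without these tools. See Theorem~\ref{thm:main}. It gives the action on non-localized cohomology, over $\CC[\hbar]$, for all $n$ and $\ell$. We check afterwards, in Proposition~\ref{prop:stab}, that it is the action of Li and Nakajima. The other results of \cite{N25}, such as the description of the Maulik--Okounkov Yangian, are not discussed here.

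The argument runs as follows. The cohomology $H$ is a lattice of functions on the torus fixed points, defined by congruences. On the other hand, each Weyl chamber $\fC$ gives a tensor product of vector representations of the twisted Yangian. On this tensor product we write down a triangular matrix with distinct eigenvalues, and let $\Phi_\fC$ be the matrix of its eigenvectors. Since eigenvectors are unique up to scalars, the $\Phi_\fC$ for different chambers differ by the usual intertwiners. So all chambers define the same action on localized cohomology. Finally, at each prime of height one, $H$ agrees with the image of $\Phi_\fC$ or of $\Phi_{-\fC}$. Hence $H$ is preserved. Once the fixed points and invariant curves are listed, the only tools are the Goresky--Kottwitz--MacPherson description of cohomology, standard $R$-matrix identities and linear algebra.

There are earlier works containing several of these ideas. The $R$- and $K$-matrices, their product \eqref{eq:S}, and the analysis of fixed points by direct sums are those of \cite{Li,N25}. We rederive what we need. The cancellation of signs in Lemma~\ref{lem:wall} is what remains of Nakajima's compatibility condition on polarizations. Our triangular matrix is modelled on the formulas for multiplication by a divisor in the stable basis \cite{MO,Su,Da}, and Danilenko \cite{Da} points out that such a formula determines stable envelopes. We use it as a definition. Triangular factorizations of $R$-matrices were constructed algebraically by Maillet and Sanchez de Santos \cite{MS} and by Hernandez \cite{He}. See also \cite{RTV} for flags of type A. Comparison of lattices by reduction to rank one goes back to \cite{CS}, and is used for affine Grassmannians in \cite{GR}.

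There is also an approach to flag varieties by generators and relations, due to Dong and Ma \cite{DM} and to Su and Yang \cite{SY}. The latter verify Drinfeld type relations in the convolution algebra for type C and odd $\ell$. This approach does not treat instanton moduli spaces.

The paper is organized as follows. In \S\ref{sec:yangian} we recall twisted Yangians and their tensor product modules. In \S\ref{sec:variety} we describe the cohomology by congruences. In \S\ref{sec:diag} we construct $\Phi_\fC$ and determine its image. In \S\ref{sec:rep} we deduce the theorem and make the comparison with stable envelopes.

\subsection*{Convention}

Fix $\ell\ge2$ and $n\ge1$. (For $n=0$ the varieties are points.) We treat two cases together, each consisting of a variety $X$, an algebra $\sY$ and a constant $\kappa$.
\begin{itemize}
\item[(I)] $X$ is the $\sigma$-quiver variety of $\SO(2n)$-instantons, recalled in \S\ref{subsec:instanton}. We put $\sY=\mathrm Y(\mathfrak o_\ell)$ and $\kappa=0$.
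\item[(II)] $X=T^*\mathcal F$, where $\mathcal F$ is the variety of all flags $W=S_0\supset\dots\supset S_\ell=0$ with $S_i^\perp=S_{\ell-i}$. Here $W$ is the vector representation of $G=\grpO(2n)$, $\Sp(2n)$ or $\grpO(2n+1)$, and $\kappa=0$, $\frac12$ or $1$ respectively. We put $\sY=\mathcal B(\ell,\lfloor\ell/2\rfloor)$. For $\grpO(2n+1)$ we assume $\ell$ is odd, as $X$ is empty otherwise.
\end{itemize}
The varieties in (II) are $\sigma$-quiver varieties by \cite[Th.~6.2.1]{Li}. In both cases a torus $\TT=A\times\CC^\times_\hbar$ acts on $X$, where $A$ has rank $n$. We set
\[
 \Bbbk=H^*_\TT(\mathrm{pt})=\CC[u_1,\dots,u_n,\hbar],\qquad \KK=\operatorname{Frac}\Bbbk,\qquad u_{-a}=-u_a.
\]
Indices $a,b,c$ lie in $\{1,\dots,n\}$, while $k,l$ lie in $\{\pm1,\dots,\pm n\}$.

Let $F=\CC^\ell$, with basis $e_s$ and matrix units $e_{st}$. Put
\[
 P=\sum e_{st}\otimes e_{ts},\qquad Q=\sum e_{st}\otimes e_{st},\qquad J=\sum e_{s,\ell+1-s}.
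\]
Let $\Lambda=\{1,\dots,\ell\}^n$ and $\scH=F^{\otimes n}\otimes\Bbbk=\Bbbk^\Lambda$, with basis $e_p$ ($p\in\Lambda$). A function on $\Lambda$ is also regarded as a diagonal matrix.

The \emph{roots} are $u_k-u_l$ ($|k|\ne|l|$) and $u_k$, the latter being replaced by $2u_k$ if $G=\Sp(2n)$. The \emph{chambers} are the cones $\fC=\{u_{k_1}>\dots>u_{k_n}>0\}$ with $\{|k_1|,\dots,|k_n|\}=\{1,\dots,n\}$. A \emph{wall} of $\fC$ is a root $\alpha$ which is simple for $\fC$. We then write $\fC'=s_\alpha\fC$ for the adjacent chamber.

\section{Twisted Yangian}\label{sec:yangian}

\subsection{Definition}

Let $r(u)=1+\hbar P/u$, and let $r^t(u)=1+\hbar Q/u$ be its partial transpose. The algebra $\mathrm Y(\mathfrak o_\ell)$ is generated by the entries of $\ell\times\ell$ matrices $S^{(i)}$, where $S(u)=1+\hbar\sum_{i\ge1}S^{(i)}u^{-i}$ satisfies
\begin{equation}\label{eq:O}
\begin{gathered}
 r(u-v)S_1(u)r^t(-u-v)S_2(v)=S_2(v)r^t(-u-v)S_1(u)r(u-v),\\
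 S^t(-u)=S(u)-\frac{\hbar}{2u}\bigl(S(u)-S(-u)\bigr).
\end{gathered}
\end{equation}
The algebra $\mathcal B(\ell,\lfloor\ell/2\rfloor)$ is defined in the same way by $B(u)=J+\hbar\sum_{i\ge1}B^{(i)}u^{-i}$ and
\begin{equation}\label{eq:B}
 r(u-v)B_1(u)r(u+v)B_2(v)=B_2(v)r(u+v)B_1(u)r(u-v),\qquad B(u)B(-u)=1.
\end{equation}
Both are taken over $\CC[\hbar]$, modulo $\hbar$-torsion. At $\hbar=-1$ we get the algebras of \cite{Mo,MR}, as the eigenvalue $-1$ of $J$ has multiplicity $\lfloor\ell/2\rfloor$.

\begin{Fact}[{\cite[Ch.~2]{Mo}, \cite[Prop.~2]{Sk}, \cite[\S3.1]{MR}}]\label{fact:coideal}
Suppose that $T(u)=1+O(u^{-1})$ satisfies the $RTT$ relation $r(u-v)T_1(u)T_2(v)=T_2(v)T_1(u)r(u-v)$. Then $T(u)T^t(-u)$ satisfies \eqref{eq:O}. If a matrix $\cG(u)$ with scalar entries satisfies \eqref{eq:B}, then so does $T(u)\cG(u)T(-u)^{-1}$.
\end{Fact}

\subsection{$R$- and $K$-matrices}

For $\alpha=u_k-u_l$ we define an operator on the factors $|k|$, $|l|$ of $F^{\otimes n}$ by
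\[
 R_\alpha=R_{kl}=
 \begin{cases}
  (\alpha+\hbar P)/(\alpha+\hbar) & \text{if $kl>0$},\\
  1-\hbar Q/(\alpha+\ell\hbar/2) & \text{if $kl<0$, in case (I)},\\
  (\alpha+\hbar (J\otimes J)P)/(\alpha+\hbar) & \text{if $kl<0$, in case (II)}.
 \end{cases}
\]
For the root $\alpha=u_k$ or $2u_k$ we put $R_\alpha=K_k=(u_k+\kappa\hbar J)/(u_k+\kappa\hbar)$, acting on the factor $|k|$. We have $R_{kl}=R_{-l,-k}$. We also have the unitarity $R_\alpha R_{-\alpha}=1$, since $P^2=J^2=1$ and $Q^2=\ell Q$.

We allow auxiliary factors $F$ as well. Their indices count as positive. The following identities are classical \cite{Ch,Sk}.

\begin{Lemma}\label{lem:YB}
For indices $j,k,l$ of distinct factors, with $j>0$ in the second equation,
\[
 R_{jk}R_{jl}R_{kl}=R_{kl}R_{jl}R_{jk},\qquad
 K_kR_{j,-k}K_jR_{jk}=R_{jk}K_jR_{j,-k}K_k.
\]
Moreover $\cG(u)=(uJ+\kappa\hbar)/(u+\kappa\hbar)$ satisfies \eqref{eq:B}.
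\end{Lemma}

\begin{proof}
For positive indices the first equation is the Yang--Baxter equation for $r$. In case (II), conjugate it by $J$ in the factors with negative index. In case (I), note that $r^t(x-\ell\hbar/2)^{-1}=1-\hbar Q/(x+\ell\hbar/2)$. So transposing in the third factor and inverting gives the equation for $l<0<j,k$. The other signs follow from unitarity and $R_{kl}=R_{-l,-k}$.

Put $x=u-v$, $y=u+v$, $U=uJ_1+\kappa\hbar$, $V=vJ_2+\kappa\hbar$, and denote conjugation by $P$ by a prime. Then
\[
 (x+\hbar P)U(y+\hbar P)V-V(y+\hbar P)U(x+\hbar P)
 =\hbar P\bigl(x(U'V-V'U)+y(UV-U'V')\bigr).
\]
This is zero, as the two inner brackets are $\kappa\hbar y(J_2-J_1)$ and $\kappa\hbar x(J_1-J_2)$. Clearly $\cG(u)\cG(-u)=1$, so $\cG$ satisfies \eqref{eq:B}.

By unitarity we may assume $k>0$ in the second equation. In case (II) it is the reflection equation for $\cG$, multiplied by $J\otimes J$. In case (I) it follows from $PQ=QP$.
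\end{proof}

\subsection{Tensor product modules}

Add an auxiliary factor with index $0$ and $u_0=u$. For $\fC=\{u_{k_1}>\dots>u_{k_n}>0\}$ put
\begin{equation}\label{eq:S}
 \sS_\fC(u)=R_{0,-k_1}\cdots R_{0,-k_n}\,K_0\,R_{0,k_n}\cdots R_{0,k_1}.
\end{equation}
Expanded at $u=\infty$, it lies in $1+\hbar u^{-1}(\End F\otimes\End_\Bbbk\scH)[[u^{-1}]]$.

\begin{Proposition}\label{prop:module}
\textup{(1)} If $\alpha$ is a wall of $\fC$, then $R_\alpha\sS_\fC(u)=\sS_{\fC'}(u)R_\alpha$.

\textup{(2)} The following formulas, in cases \textup{(I)} and \textup{(II)} respectively, make $\scH$ a $\sY$-module, which we denote by $\scH(\fC)$:
\[
 S(u)=\sS_\fC\Bigl(u-\frac{\ell\hbar}4\Bigr)\prod_{a=1}^n\Bigl(1+\frac{\hbar}{u-u_a-\ell\hbar/4}\Bigr),
 \qquad\qquad B(u)=J_0\,\sS_\fC(u).
\]
\end{Proposition}

\begin{proof}
(1) If $\alpha=u_k-u_l$ with $(k,l)=(k_i,k_{i+1})$, apply the first equation of Lemma~\ref{lem:YB} to the triples $(0,-l,-k)$ and $(0,k,l)$. If $\alpha$ is a multiple of $u_{k_n}$, apply the second.

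(2) By (1) we may assume $k_i=i$. In case (I), $S(u)=T(u)T^t(-u)$ for
\[
 T(u)=r^t_{01}(-u-u_1-\ell\hbar/4)\cdots r^t_{0n}(-u-u_n-\ell\hbar/4).
\]
In case (II), $B(u)=T(u)\cG(u)T(-u)^{-1}$ for $T(u)=J_0R_{0,-1}\cdots R_{0,-n}J_0$. In both cases each factor of $T(u)$ satisfies the $RTT$ relation by the Yang--Baxter equation, hence so does $T(u)$. Now apply Fact~\ref{fact:coideal}.
\end{proof}

\section{Cohomology of $\sigma$-quiver varieties}\label{sec:variety}

\subsection{Strings}

For $p\in\Lambda$ let $\mu_p=\sum_a(p_a-\frac{\ell+1}2)u_a$. We use the inner product for which the $u_a$ are orthonormal. Reflections act on $\Lambda$ by $\mu_{s_\alpha p}=s_\alpha\mu_p$. To a root $\alpha$ we attach disjoint sequences $(p^1,\dots,p^m)$ in $\Lambda$, called \emph{$\alpha$-strings}, and signs $\ve_1,\dots,\ve_m$.
\begin{itemize}
\item The roots $u_a-u_b$ in case (I), and the roots of $G$ in case (II), are of \emph{reflection type}. The $\alpha$-strings are the pairs $(p,s_\alpha p)$ with $(\mu_p,\alpha)<0$. The signs are $(1,-1)$.
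\item The roots $\pm(u_a+u_b)$ in case (I) are of \emph{ALE type}. For $\alpha=u_a+u_b$, a string is a sequence $(p^1,\dots,p^\ell)$ with $p^s_a=p^s_b=s$, the other coordinates being fixed. All signs are $1$. For $-\alpha$ we reverse the strings, and all signs are $-1$.
\item The remaining roots, namely $u_k$ when $\kappa=0$, have no strings.
\end{itemize}
Thus passing from $\alpha$ to $-\alpha$ always reverses each string and changes the sign attached to each point. For a root $\alpha$ with strings of length $m$ we set
\[
 \chi_s=\chi_s^\alpha=\alpha+(s-m/2)\hbar\qquad(0\le s\le m).
\]
Note that $\chi^{-\alpha}_s=-\chi^\alpha_{m-s}$.

\begin{Proposition}\label{prop:fixed}
We have $X^A=X^\TT=\Lambda$. A string through $p=p^s$, taken up to reversal, contributes two weights $\chi_s$ and $-\chi_{s-1}$ to $T_pX$, and these are all the weights. The invariant curves through fixed points are a $\proj^1$ of weight $\chi_s$ joining $p^s$ to $p^{s+1}$ for $1\le s<m$, and closed affine lines at $p^1$ and $p^m$, for each string.
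\end{Proposition}

The weights at $p$ are pairwise non-proportional, so each is tangent to exactly one invariant curve. It is therefore enough to exhibit the weights and the curves.

In case (II) this is standard. The torus $A$ is a maximal torus of $G$, and $\CC^\times_\hbar$ scales the cotangent fibers with weight $\hbar$. The point $p$ is the coordinate flag for which the basis vector of weight $u_a$ lies in $S_{p_a-1}\setminus S_{p_a}$. The weights of $T_p\mathcal F$ are the roots $\alpha$ of $G$ with $(\mu_p,\alpha)<0$, and the curve in the direction $\alpha$ ends at $s_\alpha p$. The cotangent fiber supplies lines of weight $\hbar-\alpha$.

\subsection{Instanton moduli spaces}\label{subsec:instanton}

We recall the variety in case (I). Let $\fM$ be the quiver variety of type $\mathrm A_{\ell-1}$ with $\dim V_i=n$ for all $i$, and with $n$-dimensional framings $V_0$ at the vertex $1$ and $V_\ell$ at the vertex $\ell-1$. A point is a collection of maps
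\[
 C_j\colon V_{j-1}\to V_j,\quad D_j\colon V_j\to V_{j-1}\quad(1\le j\le\ell),\qquad C_jD_j=D_{j+1}C_{j+1}\quad(1\le j<\ell),
\]
modulo $\prod_{0<i<\ell}\operatorname{GL}(V_i)$. It is required to be stable: no nonzero invariant subspace lies in $\bigoplus_{0<i<\ell}V_i$. The group $\CC^\times_\hbar$ scales all maps with weight $\hbar/2$. We give $V_0\oplus V_\ell$ an orthogonal form for which both summands are isotropic. The torus $A$ acts on $V_0$ with weights $u_a$ and on $V_\ell$ with weights $-u_a$.

Then $X=\fM^\sigma$, where $\sigma$ is the composite of the transpose, the flip of the diagram, and the reflection functor for the longest element of the Weyl group. See \cite{N03,Li} and \cite[\S3]{N25}. It is a $\TT$-equivariant involution preserving the symplectic form. We use two further properties, which are read off from the three maps.
\begin{itemize}
\item[(a)] The composite is defined for all dimension vectors and respects direct sums. It replaces the framing by its dual, placed at the mirror vertex, and it changes the sign of the $\mathfrak{sl}_\ell$-weight $\sum_i(\mathbf w_i\varpi_i-\mathbf v_i\alpha_i)$.
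\item[(b)] It sends $x=C_\ell\cdots C_1\colon V_0\to V_\ell$ to minus its adjoint. Indeed, reflection functors do not change $x$, and the transpose puts a sign on the maps leaving the framing.
\end{itemize}

\begin{proof}[Proof of Proposition~\ref{prop:fixed} in case \textup{(I)}]
A nonempty quiver variety with a one-dimensional framing at an end vertex is a point. These points are $z_s$, where $V_i\ne0$ exactly for $0\le i<s$, and $z'_s$, where $V_i\neq0$ exactly for $s\le i\le\ell$. Here $1\le s\le\ell$. Their $\mathfrak{sl}_\ell$-weights are the $s$-th weight of $F$ and its negative. So $\sigma$ exchanges $z_s$ and $z'_s$ by (a).

A point of $\fM^A$ is a direct sum of $2n$ such points, one for each weight $u_k$ of the framing \cite[Lemma~3.2]{N01}. It is fixed by $\sigma$ if and only if its summands for $u_a$ and $-u_a$ are $z_{p_a}$ and $z'_{p_a}$ for some $p\in\Lambda$. Every $p$ gives the right dimension vector. Hence $X^A=\Lambda$.

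Fix $p$. Let $Z_{kl}\subset\fM$ be obtained by letting the sum of the $k$-th and $l$-th summands move in its own quiver variety. The complex computing the tangent space \cite[(3.11)]{N98} is bilinear in the summands, and a single summand is rigid. Therefore
\[
 T_p\fM=\bigoplus_{\{k,l\}}T_pZ_{kl},\qquad \sigma(Z_{kl})=Z_{-k,-l}.
\]

The variety $Z_{ab}$ is the cotangent bundle of a variety of flags in $\CC^2$ \cite[\S7]{N94}. It is a point if $p_a=p_b$. If $p_a<p_b$, it is $T^*\proj^1$, with weights $u_a-u_b$ and $\hbar-u_a+u_b$ at $p$.

The variety $Z_{a,-b}$ has dimension zero if $p_a\ne p_b$, by the dimension formula for quiver varieties. If $p_a=p_b$, all its spaces $V_i$ are one-dimensional. By stability it is then covered by the $\ell$ charts
\[
 D_1=\dots=D_{s-1}=1=C_{s+1}=\dots=C_\ell,\qquad (C_s,D_s)\in\CC^2,
\]
with origins $z_s\oplus z'_s$. The coordinate $D_s$ equals $D_1\cdots D_s/(C_{s+1}\cdots C_\ell)$, so its axis has weight $u_a+u_b+(s-\ell/2)\hbar=\chi_s$. As $C_sD_s$ has weight $\hbar$, the other axis has weight $-\chi_{s-1}$. The $D_s$-axis and the $C_{s+1}$-axis of the next chart glue to a $\proj^1$. The $C_1$-axis and the $D_\ell$-axis are closed.

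This applies to $b=a$ as well. On the surface $Z_{a,-a}$ the involution sends the nonzero function $x$ to $-x$ by (b), so it is not the identity. Being symplectic, it acts by $-1$ on $T_pZ_{a,-a}$. Thus
\[
 T_pX\cong\bigoplus_{a<b}\bigl(T_pZ_{ab}\oplus T_pZ_{a,-b}\bigr).
\]
Finally, for $a<b$, the map $z\mapsto z\oplus\sigma(z)\oplus(\text{the other summands})$ is a closed equivariant embedding of $Z_{a,\pm b}$ into $X$. When $Z_{a,\pm b}$ is a surface, the fixed points of its image form the $(u_a\mp u_b)$-string through $p$. This gives the required curves.
\end{proof}

\subsection{Congruences}

\begin{Fact}[{\cite{CS,GKM}; see \cite[Ch.~7]{AF}}]
Let $\TT$ act on a smooth variety with finitely many fixed points and pairwise non-proportional weights at each of them. Suppose the equivariant cohomology is free over $\Bbbk$. Then restriction identifies it with the module of functions $f$ on the fixed points such that $f(p)\equiv f(q)\bmod\chi$ whenever an invariant $\proj^1$ of weight $\chi$ joins $p$ to $q$.
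\end{Fact}

Our $X$ is projective over an affine variety which $\CC^\times_\hbar$ contracts to a point. So the Bia\l ynicki-Birula decomposition for a generic cocharacter close to $\CC^\times_\hbar$ paves $X$ by affine spaces, and the cohomology is free. Therefore $H^*_\TT(X)$ is
\[
 H=\bigl\{f\in\Bbbk^\Lambda \bigm| f(p^s)\equiv f(p^{s+1})\bmod\chi_s\text{ for all strings and }1\le s<m\bigr\}.
\]
Let $L^\alpha\subset\Bbbk^\Lambda$ be defined by these congruences on the $\alpha$-strings only, together with $f(p^1)\equiv0\bmod\chi_0$ on each $\alpha$-string. For a chamber $\fC$ put
\[
 H(\fC)=\bigcap_{\alpha>0\text{ on }\fC}L^\alpha\ \subset\ H.
\]
As $H$ and $H(\fC)$ are defined by divisibility conditions, each is the intersection of its localizations at the primes $\fp\subset\Bbbk$ of height one.

Such a prime contains at most one linear form up to scalars. So there is a root $\alpha$ with $\chi^\beta_s\notin\fp$ for all $\beta\ne\pm\alpha$ and all $s$. We say that $\alpha$ and $-\alpha$ are \emph{adapted} to $\fp$. The conditions on the other strings disappear at $\fp$, so
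\begin{equation}\label{eq:local}
 H(\fC)_\fp=L^\alpha_\fp\qquad\text{if $\alpha$ is adapted to $\fp$ and positive on $\fC$}.
\end{equation}
Moreover $\fp$ cannot contain both $\chi_0^\alpha$ and $\chi_0^{-\alpha}$, and $H_\fp=L^\alpha_\fp$ if $\chi_0^\alpha\notin\fp$. Hence, for every $\fC$ and $\fp$,
\begin{equation}\label{eq:two}
 H_\fp=H(\fC)_\fp\quad\text{or}\quad H_\fp=H(-\fC)_\fp.
\end{equation}

\section{Diagonalization}\label{sec:diag}

\subsection{A single root}

Let $d(p)=\mu_p+\frac\hbar4(\mu_p,\mu_p)$. Along an $\alpha$-string we have
\begin{equation}\label{eq:d}
 \mu_{p^{s+1}}-\mu_{p^s}=\nu\alpha,\qquad d(p^{s+1})-d(p^s)=\nu\chi_s,
\end{equation}
where $\nu>0$ depends only on the string. Indeed, for reflection type $(\mu_p,\mu_p)$ is constant on the string. For ALE type $\nu=1$ and $(\mu_{p^s},\alpha)=2s-\ell-1$.

We define matrices $\Phi^\alpha$ and $N_\alpha$ on each $\alpha$-string by
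\[
 \Phi^\alpha e_{p^s}=\ve_s\Bigl(-\chi_{s-1}e_{p^s}+\hbar\sum_{t>s}e_{p^t}\Bigr),\qquad
 N_\alpha e_{p^s}=-\nu\hbar\sum_{t>s}(t-s)\ve_s\ve_t\,e_{p^t}.
\]
Outside the $\alpha$-strings we put $\Phi^\alpha=1$ and $N_\alpha=0$. Let $\phi_\alpha$ be the diagonal of $\Phi^\alpha$, regarded as a function on $\Lambda$.

\begin{Lemma}\label{lem:one}
We have $\Phi^\alpha(\scH)=L^\alpha$, \ $\Phi^\alpha=\Phi^{-\alpha}R_\alpha$, \ and \ $\Phi^\alpha(d+N_\alpha)=d\,\Phi^\alpha$.
\end{Lemma}

\begin{proof}
Outside the strings $R_\alpha=1$ and there is nothing to prove, so we work on one string. The columns of $\Phi^\alpha$ lie in $L^\alpha$, since $\chi_s=\chi_{s-1}+\hbar$. If the first nonzero value of $f\in L^\alpha$ is at $p^s$, it is divisible by $\chi_{s-1}$, and we remove it by subtracting a multiple of the $s$-th column. This proves the first equality.

Put $\omega=\sum\ve_se_{p^s}$ and $\mathbf 1=\sum e_{p^s}$. For both types the definition of $R_\alpha$ reads $R_\alpha=1-\hbar\,\omega\omega^t/\chi_m$. Reversing the string, we find
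\[
 \Phi^{-\alpha}e_{p^s}=-\ve_s\Bigl(\chi_se_{p^s}+\hbar\sum_{t<s}e_{p^t}\Bigr).
\]
Hence $\Phi^\alpha-\Phi^{-\alpha}=\hbar\,\mathbf 1\omega^t$ and $\Phi^{-\alpha}\omega=-\chi_m\mathbf 1$. The second equality follows.

For $t>s$, the $(t,s)$-entries of $\Phi^\alpha N_\alpha$ and of $d\Phi^\alpha-\Phi^\alpha d$ are $\nu\hbar\ve_s$ times
\[
 (t-s)\chi_{t-1}-\hbar\sum_{s<i<t}(i-s)\qquad\text{and}\qquad \chi_s+\dots+\chi_{t-1}
\]
respectively, by \eqref{eq:d}. These are equal, and the other entries vanish.
\end{proof}

\subsection{Walls}

Let $\alpha$ be a wall of $\fC$, and let $\Sigma$ be the set of positive roots other than $\alpha$. It is stable under $s_\alpha$, and it is the same for the wall $-\alpha$ of $\fC'$. Put $N_\Sigma=\sum_{\beta\in\Sigma}N_\beta$ and $\phi_\Sigma=\prod_{\beta\in\Sigma}\phi_\beta$.

\begin{Lemma}\label{lem:wall}
$R_\alpha$ commutes with $N_\Sigma$, and $\phi_\Sigma(p^s)\equiv\phi_\Sigma(p^{s+1})\bmod\chi_s$ on every $\alpha$-string.
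\end{Lemma}

\begin{proof}
If $\alpha$ has no strings, this is trivial. If $\alpha$ is of reflection type, $s_\alpha$ carries $\beta$-strings to $s_\alpha\beta$-strings and preserves their signs. So the permutation matrix $s_\alpha$ commutes with $N_\Sigma$, hence so does $R_\alpha=(\alpha+\hbar s_\alpha)/(\alpha+\hbar)$. Likewise $\phi_\Sigma(s_\alpha p)=s_\alpha(\phi_\Sigma(p))\equiv\phi_\Sigma(p)\bmod\alpha$.

Let $\alpha$ be of ALE type. Exchanging $\fC$ and $\fC'$ if necessary, we assume $\alpha=u_a+u_b$. Write $Q$ for the operator in the factors $a,b$. If $\beta$ involves neither $u_a$ nor $u_b$, then $N_\beta$ commutes with $Q$, and $\phi_\beta$ is constant on $\alpha$-strings. If $\beta\in\Sigma$ involves no other variable than $u_a,u_b$, its strings do not meet the $\alpha$-strings. Then $N_\beta Q=QN_\beta=0$, and $\phi_\beta=1$ on $\alpha$-strings. The remaining elements of $\Sigma$ form two $s_\alpha$-orbits for each $c\ne a,b$, namely
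\begin{equation}\label{eq:orbits}
 \text{one of }\pm\{u_c-u_a,\ u_c+u_b\}\quad\text{and one of }\pm\{u_c-u_b,\ u_c+u_a\}.
\end{equation}

Let $E^i_{st}$ and $E^{-i}_{st}$ denote $e_{st}$ and $-e_{ts}$ in the $i$-th factor. In case (I) the definition of $N$ reads
\[
 N_{u_k-u_l}=\hbar\sum_{t>s}(t-s)E^k_{ts}E^l_{st}.
\]
Up to exchanging $a$ and $b$, each orbit in \eqref{eq:orbits} is $\{u_k-u_a,\,u_k-u_{-b}\}$ with $k=\pm c$. It contributes $\hbar\sum_{t>s}(t-s)E^k_{ts}(E^a_{st}+E^{-b}_{st})$ to $N_\Sigma$. The operator $e_{st}\otimes1-1\otimes e_{ts}$ and its transpose kill $\sum e_i\otimes e_i$, so its products with $Q$ on both sides vanish. This proves the first assertion.

For the second, fix an $\alpha$-string and let $t$ be its $c$-th coordinate. Put $\beta=u_c-u_a$, so that $\beta+\alpha=u_c+u_b$. The contributions of the orbits $\pm\{\beta,\beta+\alpha\}$ to $\phi_\Sigma(p^s)$ are as follows, where $\chi=\chi^\alpha$.
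\[
\begin{array}{c|ccc}
 & s<t & s=t & s>t\\ \hline
 \phi_\beta\,\phi_{\beta+\alpha} & \beta & -\beta-\chi_{t-1} & \hbar-\beta\\
 \phi_{-\beta}\,\phi_{-\beta-\alpha} & \beta+\hbar & -\beta-\chi_t & -\beta
\end{array}
\]
In either row the values at $s$ and $s+1$ are congruent modulo $\chi_s$, except for a factor $-1$ when $s+1=t$. The same holds with $a$ and $b$ exchanged. As there are two orbits for each $c$, the signs cancel.
\end{proof}

\subsection{The matrix $\Phi_\fC$}

For a chamber $\fC$ put
\[
 \sD_\fC=d+\sum_{\beta>0\text{ on }\fC}N_\beta.
\]
Given a point $\xi$ in the closure of $\fC$, we call $\mu_p(\xi)$ the \emph{level} of $e_p$. By \eqref{eq:d}, $N_\beta$ raises the level if $\beta(\xi)>0$, and preserves it if $\beta(\xi)=0$. Taking $\xi\in\fC$, we see that $\sD_\fC$ is triangular. Its diagonal entries $d(p)$ are distinct. So there is a unique matrix $\Phi_\fC$ over $\KK$ such that
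\begin{equation}\label{eq:Phi}
 \Phi_\fC\,\sD_\fC=d\,\Phi_\fC,\qquad \text{the diagonal of $\Phi_\fC$ is }\prod_{\beta>0\text{ on }\fC}\phi_\beta.
\end{equation}
Its $p$-th row is a left eigenvector with eigenvalue $d(p)$. In particular $\Phi_\fC$ is invertible.

\begin{Proposition}\label{prop:Phi}
Let $\alpha$ be a wall of $\fC$.

\textup{(1)} Let $\xi$ be a point of the closure of $\fC$ at which $\pm\alpha$ are the only vanishing roots. Then $\Phi_\fC$ is the sum of $\phi_\Sigma\Phi^\alpha$ and an operator raising the level.

\textup{(2)} $\Phi_\fC=\Phi_{\fC'}R_\alpha$.

\textup{(3)} $\Phi_\fC(\scH)=H(\fC)$.
\end{Proposition}

\begin{proof}
(1) The span of the basis vectors of level $>\mu_p(\xi)$ is stable under $\sD_\fC$, and $d(p)$ is not an eigenvalue on it. So the $p$-th row of $\Phi_\fC$ vanishes there, which means that $\Phi_\fC$ does not lower the level. Its level preserving part $\Psi$ therefore satisfies $\Psi(d+N_\alpha)=d\Psi$. So does $\phi_\Sigma\Phi^\alpha$ by Lemma~\ref{lem:one}. The two have the same diagonal, hence are equal.

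(2) Lemma~\ref{lem:one} gives $R_\alpha(d+N_\alpha)=(d+N_{-\alpha})R_\alpha$. Adding $N_\Sigma$, we get $R_\alpha\sD_\fC=\sD_{\fC'}R_\alpha$ by Lemma~\ref{lem:wall}. So $\Phi_{\fC'}R_\alpha$ satisfies the first condition in \eqref{eq:Phi}. By (1) its level preserving part is $\phi_\Sigma\Phi^{-\alpha}R_\alpha=\phi_\Sigma\Phi^\alpha$, so it satisfies the second condition too.

(3) Both sides are intersections of their localizations at primes of height one. Let $\fp$ be such a prime. Changing notation, let $\alpha$ be a root adapted to $\fp$ and positive on $\fC$, not necessarily a wall. By \eqref{eq:local} we must show that $L=\Phi_\fC(\scH_\fp)$ equals $L^\alpha_\fp$.

For $\beta\ne\pm\alpha$, both $R_\beta$ and its inverse $R_{-\beta}$ have entries in $\Bbbk_\fp$. By (2), $L$ is therefore the same for all chambers in the half space $\alpha>0$. Take a generic point $\xi$ of the hyperplane $\alpha=0$. Let $\fC_+$ and $\fC_-$ be the chambers of this half space whose closures contain $\xi$ and $-\xi$. Both have $\alpha$ as a wall. For each of them, $\phi_\Sigma$ takes values in the units of $\Bbbk_\fp$ and satisfies the congruences of Lemma~\ref{lem:wall}. So multiplication by $\phi_\Sigma$ is an automorphism of $L^\alpha_\fp$, and $\phi_\Sigma\Phi^\alpha(\scH_\fp)=L^\alpha_\fp$.

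Grade $\KK^\Lambda$ by the level with respect to $\xi$. The submodule $L^\alpha_\fp$ is graded, as the level is constant on $\alpha$-strings. Applying (1) to $\fC_+$ and to $\fC_-$, we find:
\begin{itemize}
\item every homogeneous element of $L^\alpha_\fp$ is the lowest component of an element of $L$;
\item the highest component of every element of $L$ lies in $L^\alpha_\fp$.
\end{itemize}
Let $f\in L^\alpha_\fp$ be homogeneous, and assume by descending induction that $L$ contains the elements of $L^\alpha_\fp$ of higher level. Choose an element of $L$ with lowest component $f$, and subtract its highest components one at a time. We stay in $L$ and arrive at $f$. Hence $L^\alpha_\fp\subset L$. The same subtraction, applied to an arbitrary element of $L$, now gives $L\subset L^\alpha_\fp$.
\end{proof}

\section{Representations on cohomology}\label{sec:rep}

\subsection{The theorem}

\begin{Theorem}\label{thm:main}
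The equivariant cohomology $H^*_\TT(X)$ is a representation of $\mathrm Y(\mathfrak o_\ell)$ in case \textup{(I)}, and of $\mathcal B(\ell,\lfloor\ell/2\rfloor)$ in case \textup{(II)}. More precisely, there is a unique $\Bbbk$-linear action for which
\[
 \Phi_\fC\colon\scH(\fC)\to H^*_\TT(X)
\]
is a homomorphism of modules for every chamber $\fC$. These maps become isomorphisms over $\KK$.
\end{Theorem}

\begin{proof}
Let $y\in\sY$ act on $\scH(\fC)$ by $y_\fC$. The operator $\Phi_\fC\,y_\fC\,\Phi_\fC^{-1}$ on $\KK^\Lambda$ does not depend on $\fC$, by Propositions~\ref{prop:module}(1) and~\ref{prop:Phi}(2). It preserves every $H(\fC)$ by Proposition~\ref{prop:Phi}(3). By \eqref{eq:two} it preserves every $H_\fp$, hence their intersection $H=H^*_\TT(X)$. Uniqueness holds because $\Phi_\fC$ is invertible over $\KK$.
\end{proof}

\subsection{Comparison with stable envelopes}

This subsection is not needed for the proof above. It identifies our action with that of \cite{Li,N25}.

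The function $\ve=\prod_{\beta>0}\phi_\beta|_{\hbar=0}$ does not depend on the chamber, since $\phi_\beta\equiv\phi_{-\beta}\bmod\hbar$. It is a polarization by Proposition~\ref{prop:fixed}. As in \cite{N25}, it consists of the cotangent directions for roots of reflection type, and of the weights $-(u_a+u_b)$ for ALE type.

Let $\Stab_\fC$ be the stable envelope for $\ve$, written as the matrix of restrictions to fixed points. By \cite[Th.~3.3.4]{MO}, its columns are classes supported on the attracting set of $\fC$, its $q$-th row is homogeneous of degree $\frac12\dim_qX$, and it reduces to the diagonal matrix $\ve$ modulo $\hbar$.

\begin{Proposition}\label{prop:stab}
$\Phi_\fC=\Stab_\fC$.
\end{Proposition}

\begin{proof}
Let $\alpha$ be positive on $\fC$. The closed affine line at the first point $p^1$ of an $\alpha$-string has the repelling weight $-\chi_0$. It meets the attracting set only in $p^1$. So the columns of $\Stab_\fC$ are divisible by $\chi_0$ at $p^1$, and they lie in $H(\fC)$. By Proposition~\ref{prop:Phi}(3), $\Stab_\fC=\Phi_\fC Z$ for a matrix $Z$ over $\Bbbk$.

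By \eqref{eq:Phi} the $q$-th row of $\Phi_\fC$ is also homogeneous of degree $\frac12\dim_qX$. Hence $Z$ is constant. Modulo $\hbar$, the matrix $\Phi_\fC$ commutes with the diagonal matrix $(\mu_p)$, whose entries are distinct. So it also reduces to $\ve$, and $Z=1$.
\end{proof}

Thus $\Stab_{\fC'}^{-1}\Stab_\fC=R_\alpha$, which recovers the geometric $R$- and $K$-matrices. Apply this with $n+1$ in place of $n$. We find that $\sS_\fC(u)$ is the geometric $R$-matrix from the chamber with $u>u_{k_1}$ to the chamber with $u<-u_{k_1}$. This is the operator by which the action is defined in \cite{Li} and \cite[\S5]{N25}.

\begin{Remark}
(1) In case (I), the shift and the scalar factor in Proposition~\ref{prop:module}(2) are normalizations needed for the relations \eqref{eq:O}. They do not change the $\Bbbk$-algebra of operators generated by the coefficients.

(2) For $\grpO(2n+1)$ the $K$-matrix has argument $u_k$, the tangent weight of the conic of isotropic lines in $\CC^3$, where \cite[\S7]{N25} writes $2u_k$. The algebra is not affected, since Lemma~\ref{lem:YB} holds for every $\kappa$.
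\end{Remark}

\end{document}
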